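\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setlength{\parskip}{0.3cm}

\begin{titlepage}
\begin{center}
{\Large\bf Fat brane recoil and the counting of dimensions}

\vspace{1.5cm}
{\large\bf Abstract}
\end{center}

\noindent
An excited photon on a ``fat'' brane can decay into a photon and a bulk
graviton, and the tail of the photon spectrum has been proposed as a measure
of the number $\delta$ of large extra dimensions. We compute this decay with a
conserved stress tensor, which includes the recoil of whatever confines the
photon. The power with which the spectrum ends does not by itself determine
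$\delta$. We find a second observable, the rescaled ratio of transverse to
longitudinal decays at the endpoint, which is a rational number independent of
the brane's profile and tension. Together, the two fix $\delta$ uniquely, for
dipole transitions on a brane of any shape and for the lightest excitation in
every partial wave on a round one. Recoil also forces light gravitons of spin
2, 1 and 0 to be emitted, in any dipole decay, in the ratio
$1:3(\delta-1):8(\delta-1)/(\delta+2)$, which corrects the graviscalar widths
now in use. For $\delta=2$, and barring massless bound states, the brane's own
gravity changes the endpoint power continuously but leaves the new observable
intact.

\vspace{1cm}
\end{titlepage}

If large extra dimensions are ever discovered, the first question will be how
many there are. In the scenario of~\cite{ADD} only gravitons travel in them, so
the count must be made with the particles that stay behind. De R\'ujula,
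Donini, Gavela and Rigolin~\cite{DDGR} proposed a way to do it. On a brane of
finite width the photon has excited states, and such a state $\gamma^*$, of
mass $m$, can decay into a photon and a graviton of any mass $\mu<m$. With
$x=2E_\gamma/m$ and $z\equiv1-x=\mu^2/m^2$, they found that the spectrum ends as
\be
\frac{d\Gamma}{dx}\propto z^{\delta/2-1}\,,\qquad z\to0\,.
\label{old}
\ee
They argued that this power is independent of the confining mechanism, and
called it a {\it dimensiometer}.

The most complete calculation of such decays known to us is by Macesanu, Mitov
and Nandi~\cite{MMN}, building on~\cite{MMcN}. They treated a brane that is fat
in one direction, included graviphotons and graviscalars, and noticed that light
gravitons dominate for $\delta=2$. Their widths underlie recent analyses of LHC
data~\cite{LHC}. In these works the graviton couples to the stress tensor of
the confined fields alone. That tensor is not conserved, because the fields push
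against the brane. A brane that is pushed recoils, and its displacements are the
massless {\it phonons} of~\cite{phonons}.

We show that the missing stress contributes at leading order however large the
tension, and that at the endpoint it can be found without knowing what the brane
is made of. The method is that of the classic low-energy
theorems~\cite{soft}, although here it is the graviton's mass that is small and
not its energy. We then use the photon's angular distribution, which has been
discussed for $Z\to\gamma+{\rm graviton}$ in~\cite{AS}, to build a dimensiometer
that remains unambiguous where Eq.~(\ref{old}) fails.

A slab illustrates the failure. Confine the photon to $0<y<L$ with Neumann
walls, so that its modes are $\cos(n\pi y/L)$. The form factor for emitting a
graviton of momentum $k$ along $y$ is the Fourier transform of the mode. It
starts as $k^2$ for even $n$, the only modes allowed by the periodic conditions
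of~\cite{DDGR}, but as $k$ for odd $n$, the case of~\cite{MMN}. One power of $k$
in the amplitude is one power of $z$ in the rate. An odd mode with $\delta+2$
extra dimensions therefore imitates an even mode with $\delta$.

For a general brane, localize the photon by a field-dependent kinetic
term~\cite{loc}:
\be
S=\int d^4x\,d^\delta y\,\sqrt{-G}\,\Big[\tfrac12M^{\delta+2}\,{\cal R}
+{\cal L}_{\rm wall}-\tfrac14\,Z\,F_{MN}F^{MN}\Big]\,.
\label{action}
\ee
The signature is $(-+\dots+)$, and $a,b$ label the extra dimensions. The
``wall'' is any generally covariant system of neutral fields with a stable,
localized solution that has 4-d Poincar\'e invariance and tension $f^4$. The
scalar $Z$ is made of these fields and the metric. On the solution it is a
profile $Z(y)\geq0$ with $\int Z=1$, which falls at least exponentially. We work
at tree level, at graviton masses far above the inverse compactification
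radius and, until further notice, at lowest order in $1/M$.

The photon's wave function in $y$ is constant. That of the $\gamma^*$ is a real
solution of
\be
-\partial_a(Z\,\partial_a\varphi)=m^2Z\varphi\,,\qquad \int Z\varphi^2=1\,.
\label{mode}
\ee
We need two form factors, both analytic near $k=0$:
\be
g(k)=\int Z\varphi\,e^{-ik\cdot y}\,,\qquad
u_a(k)=-i\int Z\,\partial_a\varphi\;e^{-ik\cdot y}\,.
\label{ff}
\ee
Equation~(\ref{mode}) gives $k\cdot u=m^2g$ and $u_a(0)=-im^2d_a$, where
$d_a=\int Zy_a\varphi$. The Schwarz inequality gives
$|u|^2\leq\int Z|\nabla\varphi|^2=m^2$. Define the {\it dipole strength}
$\cF=m^2|d|^2\leq1$. Expanding $y_a$ in the modes and summing over $a$, we
obtain a Thomas--Reiche--Kuhn sum rule:
\be
\sum_{\rm modes}\cF=\sum_a\int Z\,|\nabla y_a|^2=\delta\,.
\ee
Every profile thus has {\it dipole transitions}, for which $g$ is linear in
$k$.

If $Z=e^{-V}$ and $V$ has a positive definite Hessian, the lightest excitation
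is one of them. The argument is Klartag's~\cite{Klartag}. Integration by parts
gives
\[
m^4=\int Z\,\big[\,\partial_a\partial_b\varphi\,\partial_a\partial_b\varphi
+\partial_a\partial_bV\,\partial_a\varphi\,\partial_b\varphi\,\big]\,.
\]
If $d$ vanished, each $\partial_a\varphi$ would be orthogonal to the ground
state. By the variational principle the first term alone would then be at least
$m^4$, which is impossible since the second is positive.

We turn to the decay. Let $P,\eps$ and $p,e$ be the momenta and real
polarizations of the $\gamma^*$ and the photon, with $e\cdot p=e\cdot P=0$. Put
\[
q=P-p\,,\qquad s=-q^2\,,\qquad w=-p\cdot q=(m^2-s)/2\,.
\]
The wall feels the gauge field only through $F_{MN}F^{MN}$, whose transition
matrix element is $-4w\,(e\cdot\eps)\,\varphi$. This source is a 4-d scalar, so
the stress it induces can be built only from $\eta_{\mu\nu}$ and $q_\mu$. The
matrix element of the total stress tensor, Fourier transformed as in
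Eq.~(\ref{ff}), is therefore
\begin{align}
T_{\mu\nu}&=g\,\big[(e\cdot\eps)\,p_\mu P_\nu-(p\cdot\eps)\,e_\mu P_\nu
-w\,e_\mu\eps_\nu+(\mu\leftrightarrow\nu)\big]
+(e\cdot\eps)\,(\cA\,\eta_{\mu\nu}+\cB\,q_\mu q_\nu)\,,\nonumber\\
T_{\mu a}&=u_a\,\big[(e\cdot\eps)\,p_\mu-(p\cdot\eps)\,e_\mu\big]
+(e\cdot\eps)\,q_\mu\,\cC_a\,,\qquad
T_{ab}=(e\cdot\eps)\,\cD_{ab}\,.
\label{T}
\end{align}
The terms in $g$ and $u$ come from $ZF_{MP}F_N{}^P$. Everything else, including
Maxwell's trace term, is in the functions $\cA,\cB,\cC,\cD$ of $s$ and $k$. Our
one assumption on the wall is that it has localized massless modes, the phonons
among them, and then a gap. Precisely, near $s=0$ and $k=0$ each of the four
functions is a pole $\hat X(k)/s$ plus an analytic remainder, with $\hat X$
analytic.

Conservation, $q^\mu T_{\mu N}+k_aT_{aN}=0$, holds for independent $s$ and $k$.
For a $\gamma^*$ polarized along the decay axis $e\cdot\eps=0$, and conservation
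follows from $k\cdot u=m^2g$. For a transverse one $p\cdot\eps=0$, and it
requires
\be
\cA-s\,\cB+k\cdot\cC=w\,g\,,\qquad
k_a\cD_{ab}-s\,\cC_b=w\,u_b\,.
\label{ward}
\ee

A real graviton has $s=k^2=\mu^2$, and then $w=xm^2/2$. Its polarizations are
the symmetric traceless tensors on $\delta+2$ orthonormal vectors $n_I$
orthogonal to $(q,k)$. We choose two 4-d vectors $n_i$ orthogonal to $p$ and
$q$, and $n_a=\hat y_a+k_a\,p/w$. With $S_{IJ}=n_I^Mn_J^NT_{MN}$, the squared
amplitude summed over all graviton states is $M^{-\delta-2}$ times
\be
S_{IJ}S^*_{IJ}-\frac{|S_{II}|^2}{\delta+2}\,.
\label{polsum}
\ee
Multiples of $\delta_{IJ}$ may be dropped from $S_{IJ}$. What remains of
Eq.~(\ref{T}) is $S_{ia}=-(p\cdot\eps)\,e_iu_a$ for a longitudinal $\gamma^*$,
with $(p\cdot\eps)^2=w^2/m^2$. For a transverse one it is
$S_{ij}=-wg\,(e_i\eps_j+e_j\eps_i)$ and $S_{ab}=(e\cdot\eps)W_{ab}$, where
\be
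W_{ab}=\cD_{ab}-\cA\,\delta_{ab}-k_a\cC_b-k_b\cC_a+\cB\,k_ak_b\,.
\label{W}
\ee
On shell, Eqs.~(\ref{ward}) imply
\be
k_aW_{ab}=w\,(u_b-g\,k_b)\,.
\label{kW}
\ee

Let $\Sigma_L$ and $\Sigma_T$ be the sums of Eq.~(\ref{polsum}) over $e$ and over
the longitudinal or transverse $\eps$:
\be
\Sigma_L=\frac{4w^2}{m^2}\,|u|^2\,,\qquad
\Sigma_T=12\,w^2|g|^2+2\,W_{ab}W^*_{ab}-\frac{2\,|W_{aa}-2wg|^2}{\delta+2}\,.
\label{Sigma}
\ee
The two-body phase space is $x/8\pi$, and the sum over the graviton tower is
$\int d^\delta k/(2\pi)^\delta$. The two parts of the spin-averaged width are thus
\be
\frac{d\Gamma_{L,T}}{dx}=\Gamma_0\,x\,z^{\delta/2-1}\,
\frac{\langle\Sigma_{L,T}\rangle}{m^4}\,,\qquad
\Gamma_0=\frac{\Omega_\delta}{96\pi\,(2\pi)^\delta}\,
\frac{m^{\delta+3}}{M^{\delta+2}}\,,
\label{rate}
\ee
where $\Omega_\delta$ is the area of the unit sphere in $\delta$ dimensions and
the brackets average over the direction of $k$. The longitudinal spectrum is
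independent of the wall's response at every $x$, and never exceeds
$\Gamma_0\,x^3z^{\delta/2-1}$.

To compare with earlier work, split the extra dimensions into those along $k$
and those across it. The traceless tensors on $n_1$, $n_2$ and $\hat k_an_a$ are
the 4-d states of spin 2. Those with one index across $k$ have spin 1, and the
rest have spin 0. Equation~(\ref{kW}) gives $W_\parallel=wgx/z$ for the
component along $k$, and $wu_\perp/\mu$ for the mixed ones. Let $W_\perp$ times
the unit matrix and $\widetilde W$ be the trace and traceless parts of the block
across $k$. In order of decreasing spin,
\begin{align}
\Sigma_L&=\frac{4w^2|g|^2}{z}+\frac{4w^2|u_\perp|^2}{m^2}\,,\nonumber\\
\Sigma_T&=\frac43\,w^2|g|^2\Big(6+\frac1{z^2}\Big)+\frac{4w^2|u_\perp|^2}{m^2z}
\nonumber\\
&\quad+2|\widetilde W|^2
+\frac{2(\delta-1)}{3(\delta+2)}\,\big|W_\parallel-2wg-3W_\perp\big|^2\,.
\label{spins}
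\end{align}
The spin-2 terms add up to $\frac43w^2|g|^2(10-15x+6x^2)/z^2$. This is the
polynomial of~\cite{DDGR}, and its normalization agrees with~\cite{MMN}. The wall
enters only in the graviscalar terms on the last line.

We characterize the endpoint by two numbers, the power $\nu$ and the
{\it polarization ratio} $\rho$:
\be
\frac{d\Gamma}{dx}\propto z^\nu\,,\qquad
\rho=\lim_{z\to0}\;z\;\frac{d\Gamma_T/dx}{d\Gamma_L/dx}\,.
\label{nurho}
\ee
Both are observable. A $\gamma^*$ made in $e^+e^-$ or $\mu^+\mu^-$ annihilation,
which is possible if the leptons sit where $\varphi\neq0$, has spin $\pm1$ along
the beam. At an angle $\Theta$ to the beam,
\be
\frac{d^2\Gamma}{dx\,d\cos\Theta}=\frac38\,(1+\cos^2\Theta)\,\frac{d\Gamma_T}{dx}
+\frac34\,\sin^2\Theta\;\frac{d\Gamma_L}{dx}\,.
\ee

Consider first a dipole transition, on a brane of any shape. At $k=0$ the second
of Eqs.~(\ref{ward}) reads $\cC_b=-wu_b(0)/s$. The wall's stress must therefore
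have a pole, with residue
\be
\hat\cC_b(0)=-\tfrac12\,m^2\,u_b(0)\,,
\label{residue}
\ee
which is independent of the tension. The pole parts of Eqs.~(\ref{ward}) are
$\hat\cA=-k\cdot\hat\cC$ and $k_a\hat\cD_{ab}=0$. The latter excludes a constant
term in $\hat\cD_{ab}$. It also excludes a linear term $D_{abc}k_c$, since a
tensor symmetric in $ab$ and antisymmetric in $ac$ vanishes. Hence
$\hat\cD={\cal O}(k^2)$, and both $\cD$ and $\cB\,k_ak_b$ are bounded on shell.
With $C\equiv\hat\cC(0)$, Eq.~(\ref{W}) becomes
\be
W_{ab}=\frac{\delta_{ab}\,k\cdot C-k_aC_b-k_bC_a}{k^2}+{\cal O}(1)\,.
\label{Wdip}
\ee
Here $W_\parallel=-W_\perp=-k\cdot C/k^2$ and $\widetilde W=0$ at leading order.
The states of spin 2, 1 and 0 then contribute to Eq.~(\ref{polsum}) the amounts
\be
\frac{2\,|k\cdot C|^2}{3\mu^4}\,,\qquad
\frac{2\,|C_\perp|^2}{\mu^2}\,,\qquad
\frac{16(\delta-1)}{3(\delta+2)}\,\frac{|k\cdot C|^2}{\mu^4}\,.
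\label{three}
\ee
Their sum, averaged over directions, is $2\rho_1|C|^2/\mu^2$, with
\be
\rho_1=\frac{\delta^2+4\delta-4}{\delta\,(\delta+2)}
=1+\frac{2(\delta-2)}{\delta\,(\delta+2)}\,.
\label{rho1}
\ee
Using $|u(0)|^2=m^2\cF$ and the two polarizations with $e\cdot\eps=1$, we find
\be
\frac{d\Gamma_T}{dx}=\rho_1\,\cF\,\Gamma_0\,z^{\delta/2-2}\,[1+{\cal O}(z)]\,,
\qquad
\frac{d\Gamma_L}{dx}=\cF\,\Gamma_0\,z^{\delta/2-1}\,[1+{\cal O}(z)]\,.
\label{dipole}
\ee
The corrections are ${\cal O}(z)$ because $k^4\,\Sigma_{L,T}$ are analytic in $k$,
and odd terms average to zero. Thus {\it every dipole transition has
$\nu=\delta/2-2$ and $\rho=\rho_1$, whatever the profile and the wall}. The power
is implicit in the slab widths of~\cite{MMN}. The coefficient requires recoil.

Equation~(\ref{Wdip}) used only the pole. It therefore applies to any two-body
decay of one brane-bound state into another, of any spins, provided the rest of
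the matrix element is bounded at $s=0$. One takes for $p$ any null 4-vector with
$p\cdot q\neq0$. A brane displaced by $Y_a(x)$ has
$\int d^\delta y\,T_{\mu a}=-f^4\partial_\mu Y_a$, and $f^2Y_a$ is the canonical
phonon field. So $|C_a|$ is $f^2$ times the modulus of the amplitude for emitting
a phonon in place of the graviton. If $\Gamma_\pi\neq0$ is the width for that
process, then as $\mu\to0$
\be
\frac{d\Gamma}{d\mu^2}\simeq\rho_1\,\frac{\Omega_\delta}{(2\pi)^\delta}\,
\frac{f^4\,\mu^{\delta-4}}{M^{\delta+2}}\;\Gamma_\pi\,,\qquad
\Gamma^{(2)}:\Gamma^{(1)}:\Gamma^{(0)}\to
1:3(\delta-1):\frac{8(\delta-1)}{\delta+2}\,,
\label{tail}
\ee
where the ratios of the three spins follow by averaging Eq.~(\ref{three}). For
the $\gamma^*$, Eq.~(\ref{residue}) gives
\be
\Gamma_\pi=\frac{\cF\,m^5}{96\pi f^4}\,,
\label{Gpi}
\ee
a monochromatic line at $x=1$.

The widths printed in Eqs.~(25) and (27) of the arXiv version of~\cite{MMN} give
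$\Gamma^{(0)}/\Gamma^{(2)}\to(\delta-1)/[2(\delta+2)]$ for fermions and
$2(\delta-1)/(\delta+2)$ for gauge bosons. On a brane that is free to move, the
emission of light graviscalars is 16 and 4 times larger, respectively.

Here is a wall, for any $\delta$, whose entire spectrum can be written down. Take
a Nambu--Goto sheet, and let $Z\propto\exp(-m^2r^2/2)$, with $r$ the geodesic
distance to it. The lightest mode is $\varphi=my_1$. It has $\cF=1$,
$g=-i(k_1/m)e^{-z/2}$ and $u_a=-im\,\delta_{a1}e^{-z/2}$. The sheet, being thin,
gives $\cB=0$ and $\cC_b=-wu_b(0)/s$. A change $\Delta G$ of the metric changes $r$
by $\frac1{2r}\int_0^1dt\;y_ay_b\,\Delta G_{ab}(ty)$, so that
\[
\cD_{ab}=wg\,\delta_{ab}-wm^2\int_0^1dt\int d^\delta y\;
Z\varphi\,y_ay_b\,e^{-itk\cdot y}\,.
\]
An integration by parts confirms the second of Eqs.~(\ref{ward}), and the first
gives $\cA$. The Gaussian integrals yield $\widetilde W=0$ and
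$W_\perp=iw(k_1/m)(2-e^{-z/2})/z$. From Eq.~(\ref{spins}),
\begin{align}
\frac{d\Gamma_L}{dx}&=\Gamma_0\,x^3z^{\delta/2-1}e^{-z}\,,\nonumber\\
\frac{d\Gamma_T}{dx}&=\frac{\Gamma_0}{\delta}\,x^3z^{\delta/2-2}
\Big\{\big(\delta-\tfrac23+2z^2\big)e^{-z}
+\frac{\delta-1}{6(\delta+2)}\big[6-(2+3z)e^{-z/2}\big]^2\Big\}\,,
\end{align}
in agreement with Eq.~(\ref{dipole}) at $z\to0$.

For the other multipoles we take $\delta\geq2$ and a {\it round} brane, one
invariant under $O(\delta)$. A mode of angular momentum $\ell$ is a function of
$r=|y|$ times a homogeneous harmonic polynomial $H(y)$ of degree $\ell$. Let
$\ell\neq1$, and let the wall have no massless mode in this partial wave, as is
the case if the phonons are its only ones. There is then no pole, and $W_{ab}(k)$
is analytic and rotationally covariant.

Suppose $\ell\geq2$. Among symmetric tensors that are polynomials in $k$, the
representation $\ell$ first appears at degree $\ell-2$, and there only once, as
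$\partial_a\partial_bH(k)$. Among vectors it first appears as $\partial_aH(k)$,
and among scalars as $H(k)$. The relation $k\cdot u=m^2g$ and Eq.~(\ref{kW}) fix
the relative coefficients of these leading terms:
\be
g\simeq\alpha H\,,\qquad u_a\simeq\frac{\alpha m^2}{\ell}\,\partial_aH\,,\qquad
W_{ab}\simeq\frac{\alpha m^4}{2\ell(\ell-1)}\,\partial_a\partial_bH\,,
\ee
with $\alpha\propto\int Z\varphi H$. For a real homogeneous harmonic polynomial
$h$ of degree $n$, averaging $\nabla^2h^2=2|\nabla h|^2$ over a sphere gives
$k^2\langle|\nabla h|^2\rangle=n(2n+\delta-2)\langle h^2\rangle$. Apply this to
$h=\partial_aH$. Since $W$ is traceless at leading order and $g$ is negligible
beside it, Eq.~(\ref{Sigma}) gives, for $\alpha\neq0$,
\be
\nu=\frac\delta2+\ell-3\,,\qquad
\rho=1+\frac{\delta-2}{2(\ell-1)}=\frac{\nu+1}{\ell-1}\qquad(\ell\geq2)\,.
\label{high}
\ee
For $\ell=0$ the leading terms are $g\simeq\alpha k^2$, $u_a\simeq\alpha m^2k_a$
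and $W_{ab}\simeq\frac12\alpha m^4\delta_{ab}$, with
$\alpha\propto\int Z\varphi\,r^2$. Then
$\Sigma_T\simeq\alpha^2m^8\delta/(\delta+2)$ and $\Sigma_L\simeq\alpha^2m^8z$, so that
\be
\nu=\frac\delta2-1\,,\qquad\rho=\frac{\delta}{\delta+2}\qquad(\ell=0)\,.
\label{mono}
\ee

The moment $\alpha$ cannot vanish for the lightest excitation in any wave. For
$\ell\geq1$ its radial function has no node. For $\ell=0$ it has one, at $r_1$,
and $\int Z\varphi\,r^2=\int Z\varphi\,(r^2-r_1^2)$ has an integrand of fixed
sign. The derivation of Eq.~(\ref{mono}) needs only cubic symmetry, so it also
covers the symmetric mode in a square box studied in~\cite{DDGR}. For that mode
Eq.~(\ref{old}) has the right power, while the endpoint rate is
$3\delta/(\delta+2)$ times the spin-2 result.

For $\delta=2$ the dipole spectrum behaves as $1/z$, and its integral diverges.
This invites us to include the brane's own gravity, to all orders. Let the
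metric be
\[
ds^2=\sigma^2(r)\,dx_\mu dx^\mu+dr^2+c^2(r)\,d\theta^2\,,
\]
smooth in a core of finite radius that contains the wall and the photon. Outside
it is a flat cone, $\sigma=1$ and $c=\beta r$, with $0<\beta<1$. To first order
in the tension, $\beta=1-f^4/(2\pi M^4)$. Take the lightest excitation in the
wave $e^{i\ell\theta}$, with $\ell\geq1$, and put $n=\ell/\beta$, the order of the
Bessel functions on the cone~\cite{cone}.

In any such background the spin-2 modes obey the massless scalar wave equation,
whatever the wall is made of~\cite{spin2}. Their radial functions satisfy
\be
(\sigma^4c\,\chi')'=\sigma^4c\,\big(\ell^2/c^2-\mu^2/\sigma^2\big)\,\chi\,.
\label{radial}
\ee
The warp factors cancel in their coupling to two 4-d field strengths. The
spin-2 terms of Eq.~(\ref{spins}) therefore stand, up to a constant
normalization, with $g=\int c\,dr\,d\theta\,Z\varphi\,\chi\,e^{-i\ell\theta}$ and
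$\chi$ normalized as a Bessel function at infinity. At $\mu=0$ the regular
solution $\chi_0$ of Eq.~(\ref{radial}) is positive and increasing, so its
exterior form contains $r^n$ with a positive coefficient. Matching to
$J_n(\mu r)$ shows that $\chi$ tends, in the core, to a non-zero multiple of
$\mu^n\chi_0$. As the radial part of $\varphi$ has no node, $g$ is exactly of order
$\mu^n$. The spin-2 amplitudes of helicity 0, 1 and 2 are thus of order
$\mu^{n-2}$, $\mu^{n-1}$ and $\mu^n$. The first and last belong to $\Sigma_T$, the
second to $\Sigma_L$.

The other spins mix with the wall, but can be read off from outside. There the
linearized curvature $\cH_{IJ}=R_{MINJ}\,p^Mp^N$ is gauge invariant and
traceless, and its Cartesian components solve $(\nabla^2+\mu^2)\cH_{IJ}=0$. For a
plane wave it is a constant times $w^2$ times the polarization in our basis $n_I$.
Resolve it into components of weight $j$ under rotations of the extra plane, with
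$j=0,\pm2$ for helicity 0 and $j=\pm1$ for helicity 1. Each is an outgoing Hankel
function of $\mu r$, of order $|n+j|$. Its coefficient $a_j$ is, up to a phase
and a common factor, the amplitude for emitting that polarization.

We now {\it assume} that the gravitating brane has no massless bound state in
this wave, in the sense that $\cH_{IJ}$ at a fixed exterior point is $o(1/s)$ as
$s\to0$. A Hankel function of order $N$ grows at least as $\mu^{-N}$, so
$a_j=o(\mu^{|n+j|-2})$. In particular $a_0$ and $a_2$ are $o(\mu^{n-2})$, and $a_1$
is $o(\mu^{n-1})$. Only $a_{-2}$ and $a_{-1}$ can then account for the known
spin-2 amplitudes.

With $\hat v=(\hat r\pm i\hat\theta)/\sqrt2$, the polarizations of weight $\pm2$
are $\hat v\hat v$, and that of weight 0 is $(\delta_{ab}-\delta_{ij})/2$. The
spin-2 state of helicity 0 is $(2\hat r\hat r-\delta_{ij})/\sqrt6$. Its squared
overlaps with them are $1/6$, $1/6$ and $2/3$. The spin-2 state of helicity 1 has
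squared overlap $1/2$ with each of $j=\pm1$. At the endpoint the total transverse
and longitudinal rates are therefore 6 and 2 times their spin-2 parts. Spin 2
alone would give $\rho=1/3$, by Eq.~(\ref{spins}), and so
\be
\nu=\frac\ell\beta-2\,,\qquad\rho=1\qquad(\delta=2,\ \ell\geq1)\,.
\label{conical}
\ee
For $\ell=0$, the mode equation gives $m^2g=\int c\,dr\,d\theta\,\sigma^2Z\varphi'\chi'$.
Both derivatives have a fixed sign and $\chi'$ is of order $\mu^2$, so $g$ is
exactly of that order. Now $a_{\pm2}=o(1)$, and the transverse rate is $3/2$ times
its spin-2 part. Reflection symmetry forbids graviphotons in the longitudinal
rate. Thus $(\nu,\rho)=(0,1/2)$, as in flat space.

The width is now finite. The dipole power $1/\beta-2$ can, however, take any
value above $-1$, and imitate any number of dimensions. The polarization ratio
has not moved.

There is a sharp check of the assumption and of the coefficient $\rho_1$. For
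weak gravity the dipole spectrum is $\cF\,\Gamma_0\,z^{1/\beta-2}$, a narrow peak
at the endpoint, whose area tends to
\be
\frac{\cF\,\Gamma_0}{1-\beta}=\frac{\cF\,m^5}{192\pi^2M^4}\;\frac{2\pi M^4}{f^4}
=\frac{\cF\,m^5}{96\pi f^4}\,.
\ee
This is the phonon width of Eq.~(\ref{Gpi}). The line has dissolved into the
graviton continuum, with no weight left over for a pole.\footnote{A related fate
of the translational mode of a gravitating kink is discussed in~\cite{STZ}.}
Spin-2 emission alone would supply one sixth of it.

We can now assemble the dimensiometer. For $\delta\geq2$, in all the cases
covered by Eqs.~(\ref{dipole}), (\ref{high}), (\ref{mono}) and (\ref{conical}),
{\it the pair $(\nu,\rho)$ determines $\delta$ uniquely}:
\be
\delta=\begin{cases}
2\rho/(1-\rho)&\text{if }\rho<1\,,\\
2&\text{if }\rho=1\,,\\
2\nu+4-2(\nu+1)/\rho&\text{if }\rho>1\text{ and }(\nu+1)/\rho\text{ is an integer,}\\
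2\nu+4&\text{if }\rho>1\text{ and it is not.}
\end{cases}
\label{meter}
\ee
Indeed, $\rho<1$ occurs only for $\ell=0$. In the other cases $\rho=1$ if
$\delta=2$, and $\rho>1$ if $\delta\geq3$. For $\ell\geq2$ the ratio $(\nu+1)/\rho$
is the integer $\ell-1$, which gives the third line. It remains to see that a
dipole with $\delta\geq3$ never gives an integer. For a dipole,
\[
\frac{2(\nu+1)}{\rho}=\delta-4+\frac{16(\delta-1)}{\delta^2+4\delta-4}\,.
\]
The last fraction lies strictly between 0 and 2, and equals 1 only at the
irrational values $\delta=6\pm2\sqrt6$. This proves Eq.~(\ref{meter}).

Table~\ref{tab} lists the lowest cases. A spectrum that vanishes linearly at its
endpoint would be read as $\delta=4$ from Eq.~(\ref{old}). It may equally come
from $\delta=2$ or $\delta=6$, and $\rho$ tells the three apart.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc}
$\delta$&$\ell=0$&dipole&$\ell=2$&$\ell=3$\\ \hline
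2&$(0,\,1/2)$&$(-1,\,1)$&$(0,\,1)$&$(1,\,1)$\\
3&$(1/2,\,3/5)$&$(-1/2,\,17/15)$&$(1/2,\,3/2)$&$(3/2,\,5/4)$\\
4&$(1,\,2/3)$&$(0,\,7/6)$&$(1,\,2)$&$(2,\,3/2)$\\
5&$(3/2,\,5/7)$&$(1/2,\,41/35)$&$(3/2,\,5/2)$&$(5/2,\,7/4)$\\
6&$(2,\,3/4)$&$(1,\,7/6)$&$(2,\,3)$&$(3,\,2)$
\end{tabular}
\caption{The endpoint numbers $(\nu,\rho)$ at lowest order in $1/M$. The dipole
column holds for any shape, the others for round branes.}
\label{tab}
\end{table}

In summary, the power with which the photon spectrum ends mixes the number of
dimensions with the multipolarity of the transition and, for $\delta=2$, with the
tension. The polarization ratio removes this ambiguity. It can be computed without
a model of the wall because conservation of energy and momentum fixes the wall's
stress where it matters. The same fact ties the emission of light gravitons, in
any dipole decay, to that of phonons.

These results have definite limits. The values of $\rho$ refer to the minimal
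kinetic term of Eq.~(\ref{action}), at tree level. We have not classified
non-dipole modes on branes without symmetry, or modes whose leading moment
vanishes accidentally. We have included the brane's gravity only for $\delta=2$,
under the stated assumption. A brane held in place by the bulk geometry would
have massive phonons, and our analysis would need changing near and below their
mass.

What an experiment could do is the next question, and we have not studied it. For
weak gravity a dipole decay is dominated by the line of Eq.~(\ref{Gpi}), which
would have to be resolved from the tail. Since the longitudinal fraction falls
as $z/\rho$, measuring $\rho$ will also take many events. The line is itself worth
looking for: it is absent from the decay tables used in~\cite{LHC}, and its width
measures the tension of the brane.

\begin{thebibliography}{99}
\bibitem{ADD}
N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys. Lett. {\bf B429} (1998) 263.

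\bibitem{DDGR}
A.~De~R\'ujula, A.~Donini, M.~B.~Gavela and S.~Rigolin, {\it Fat brane
phenomena}, hep-ph/0001335.

\bibitem{MMN}
C.~Macesanu, A.~Mitov and S.~Nandi, {\it Gravity and matter in extra
dimensions}, hep-ph/0305029.

\bibitem{MMcN}
C.~Macesanu, C.~D.~McMullen and S.~Nandi, hep-ph/0201300. For a review see
C.~Macesanu, hep-ph/0510418.

\bibitem{LHC}
E.~Akyumuk and D.~Karabacak, arXiv:2309.00586;
K.~Ghosh, K.~Huitu and R.~Sahu, arXiv:2412.09344.

\bibitem{phonons}
R.~Sundrum, Phys. Rev. {\bf D59} (1999) 085009;
T.~Kugo and K.~Yoshioka, hep-ph/9912496;
A.~Dobado and A.~L.~Maroto, hep-ph/0007100.
These modes are now often called branons, a word that in~\cite{DDGR} denotes
states such as the $\gamma^*$.

\bibitem{soft}
F.~E.~Low, Phys. Rev. {\bf 110} (1958) 974;
S.~Weinberg, Phys. Rev. {\bf 135} (1964) B1049.
The use of conservation to eliminate an unknown binding stress is familiar from
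the quadrupole formula: S.~Weinberg, {\it Gravitation and Cosmology}
(Wiley, 1972), Ch.~10.

\bibitem{AS}
B.~C.~Allanach and J.~P.~Skittrall, arXiv:0709.2929.

\bibitem{loc}
G.~Dvali and M.~Shifman, Phys. Lett. {\bf B396} (1997) 64;
K.~Ohta and N.~Sakai, arXiv:1004.4078.

\bibitem{Klartag}
B.~Klartag, arXiv:0705.0832, Corollary~1, for convex bodies;
F.~Barthe and B.~Klartag, arXiv:1907.01823, for log-concave measures.

\bibitem{cone}
A.~Vilenkin, Phys. Rev. {\bf D23} (1981) 852;
S.~Deser and R.~Jackiw, Commun. Math. Phys. {\bf 118} (1988) 495.

\bibitem{spin2}
C.~Cs\'aki, J.~Erlich, T.~J.~Hollowood and Y.~Shirman, Nucl. Phys. {\bf B581}
(2000) 309; C.~Bachas and J.~Estes, arXiv:1103.2800, Eq.~(2.20).

\bibitem{STZ}
M.~Shaposhnikov, P.~Tinyakov and K.~Zuleta, hep-th/0508102.
\end{thebibliography}
\end{document}
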